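\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pk}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\GZ}{\mathcal{GZ}}
\newcommand{\J}{\mathcal J}
\newcommand{\Ok}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\PS}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\newcommand{\w}{\wedge}
\newcommand{\dbar}{\bar\partial}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
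\numberwithin{equation}{section}

\title[A smooth King formula]{A smooth King formula and the structure of generalized cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The global King formula of Andersson, Eriksson, Samuelsson Kalm, Wulcan and Yger
writes the $\B$-Segre class of an ideal sheaf on a reduced analytic space $X$ as a
cycle plus a moving remainder. We determine the remainder. The whole class is a sum
of direct images of smooth forms, one on a resolution of each distinguished variety,
and the forms are unique in Bott--Chern cohomology. We find exactly which resolutions
can be used, and exactly where each term contributes to the Segre numbers.

Such a representation holds for every class in $\B(X)$, with no compactness or K\"ahler
assumption, and the Bott--Chern classes form a complete invariant. For projective
$X$ this computes $\B(X)\otimes\mathbb Q$ in terms of algebraic cycles modulo
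homological equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a reduced analytic space of pure dimension $n\ge1$, and let $\J$ be a
coherent ideal sheaf on $X$ whose zero set $Z$ is nowhere
dense\footnote{An irreducible component of $X$ on which $\J$ vanishes would only
add its own Lelong current to the Segre class.}.
The Segre numbers $e_k(\J,x)$ of Tworzewski, \cite{Tw}, and Gaffney and Gassler,
\cite{GG}, extend the Hilbert--Samuel multiplicity to ideals of any codimension;
see \cite{AM} for an algebraic approach. They were realized as Lelong numbers in
\cite{aswy}, by an extension of King's formula, \cite{King}.

A global version is due to Andersson, Eriksson, Samuelsson Kalm, Wulcan and Yger,
\cite{G}. It takes place in their group $\B(X)$ of classes of generalized cycles,
which is recalled in Section~\ref{prel}. Let $p\colon X'\to X$ be the blow-up along
$\J$, with exceptional divisor $D$. The $\B$-Segre class $S(\J,X)\in\B(Z)$ is the sum of
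\begin{equation}\label{segre}
S_k(\J,X)=p_*\big([D]\w c_1(\Ok(-D))^{k-1}\big),\quad k=1,\ldots,n.
\end{equation}
The distinguished varieties $Z_1,Z_2,\ldots$ are the distinct images of the
irreducible components of $D$. Let $\kappa_j$ be the codimension of $Z_j$.
By \cite[Theorem~1.1]{G},
\begin{equation}\label{old}
S_k(\J,X)=\sum_{\kappa_j=k}\beta_j[Z_j]+N_k,\qquad \mult_xS_k(\J,X)=e_k(\J,x).
\end{equation}
Here the $\beta_j$ are positive integers, and the moving part $N_k$ has nonnegative
multiplicities that vanish outside a set of codimension at least $k+1$.
If $\J$ defines a regular embedding, then much more is known: $S(\J,X)$ is the
fundamental cycle times a smooth form, the Segre form of the normal bundle,
\cite[Proposition~1.4]{G}.

There are related formulas for plurisubharmonic functions with analytic singularities,
\cite{AW}, for bundle morphisms and modules, \cite{A,ALNW}, and for singular metrics,
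\cite{AL}. These works enlarge the class of objects to which a King formula applies.
As far as we know, the moving part has not been identified in general, and there has
been no criterion for two generalized cycles to have the same class.
The aim of this paper is to settle both questions.

\smallskip
Let $D_j$ be the union of the irreducible components of $D$ with image $Z_j$.
The generic fiber of $D_j\to Z_j$ has dimension $\kappa_j-1$. We call a resolution
$Y_j\to Z_j$ \emph{adapted} if every fiber of the strict transform of $D_j$ over $Y_j$
has this dimension. Adapted resolutions always exist, by Hironaka's flattening theorem.
Our first result says that on them an arbitrary ideal behaves like a regular embedding.

\begin{thm}[Smooth King formula]\label{king}
For each $j$ let $\pi_j\colon Y_j\to Z_j$ be a resolution. The following are equivalent.

\smallskip\noindent
(a) Each $\pi_j$ is adapted.

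\smallskip\noindent
(b) There are smooth closed real forms $\theta_j=\theta_{j,0}+\theta_{j,1}+\cdots$
on $Y_j$, with $\theta_{j,i}$ of bidegree $(i,i)$, such that the $(\pi_j)_*\theta_j$ are
generalized cycles and
\begin{equation}\label{new}
S(\J,X)=\sum_j(\pi_j)_*\theta_j\quad\text{in }\B(Z).
\end{equation}

\noindent
In this case the terms in \eqref{new} are the irreducible components of $S(\J,X)$, and
$\theta_{j,0}=\beta_j$. The Bott--Chern class of $\theta_j$ is uniquely determined, and
any smooth real form in this class can be used.
\end{thm}

Thus the remainder in \eqref{old} is
$N_k=\sum_{\kappa_j<k}(\pi_j)_*\theta_{j,k-\kappa_j}$. The class of $\theta_j$ is given by
\eqref{class} below. Each Segre number splits accordingly as
$$
e_k(\J,x)=\sum_{\kappa_j\le k}e_{j,k}(x),\qquad
e_{j,k}(x):=\mult_x(\pi_j)_*\theta_{j,k-\kappa_j}.
$$
Let $\m_x$ be the ideal sheaf of the point $x$.

\begin{thm}\label{local}
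For $\kappa_j\le k\le n$ and $x\in X$,
\begin{equation}\label{numbers}
e_{j,k}(x)=\int_{Y_j}\theta_{j,k-\kappa_j}\w S_{n-k}(\pi_j^*\m_x,Y_j).
\end{equation}
These integers are nonnegative, the sets $\{e_{j,k}\ge c\}$ are analytic, and
\begin{equation}\label{criterion}
e_{j,k}(x)>0\iff \dim\big(D_j\cap p^{-1}(x)\big)\ge k-1.
\end{equation}
In particular, $\mult_xN_k>0$ if and only if the right hand side of \eqref{criterion}
holds for some $j$ with $\kappa_j<k$.
\end{thm}

The existence of a formula like \eqref{new} is not special to Segre classes.
Every element of $\B(X)$ is in a unique way a locally finite sum of classes in groups
$\B^V$, where $V$ runs over the irreducible subvarieties of $X$ and $\B^V$ consists of $0$
and the irreducible classes with Zariski support $V$. To describe $\B(X)$ is therefore
to describe each $\B^V$. For a manifold $Y$ let $H(Y)=\bigoplus_iH^{i,i}_{BC}(Y,\mathbb R)$,
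and let $\Lambda(Y)\subset H(Y)$ be the group of Bott--Chern classes of generalized
cycles on $Y$.

\begin{thm}\label{structure}
Let $V$ be an irreducible subvariety of $X$.

\smallskip\noindent
(i) Every $\mu\in\B^V$ has a representative $\pi_*\theta$, where $\pi\colon Y\to V$ is a
resolution and $\theta$ is a smooth closed form on $Y$.

\smallskip\noindent
(ii) Sending $\mu$ to the class of $\theta$ gives a well-defined injective homomorphism
$$
h_V\colon \B^V\to\varinjlim_{Y\to V}H(Y),
$$
where the limit is taken over all resolutions, with respect to pullback.

\smallskip\noindent
(iii) If $V$ is compact, then $h_V$ is an isomorphism onto $\varinjlim\Lambda(Y)$.
\end{thm}

In particular, $\B(X)$ is torsion-free. Elements of such direct limits are known as
Cartier b-classes, see, e.g., \cite{DF}.

If $X$ is projective, let $\B^\alg(X)\subset\B(X)$ be generated by the direct images of
products of Chern forms on projective manifolds. It contains the cycles and all the
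classes $S_k(\J,X)$. Let $H_k^\alg(Y)$ be the image of the group of $k$-cycles on $Y$ in real
cohomology.

\begin{cor}\label{projective}
If $X$ is projective, then $(n-1)!\,\B(X)\subset\B^\alg(X)$ and
$$
\B_k^\alg(X)\simeq\bigoplus_{V\subset X}\ \varinjlim_{Y\to V}H_k^\alg(Y),
$$
where $V$ runs over the irreducible subvarieties and $Y$ over their projective resolutions.
\end{cor}

We do not know if the factor $(n-1)!$ is needed, see Remark~\ref{open}.
The main step in the proofs is the following theorem on fiber integrals.

\begin{thm}\label{smoothing}
Let $f\colon W\to Y$ be a proper surjective mapping from an irreducible, possibly singular,
space to a manifold. Assume that all fibers have dimension $r=\dim W-\dim Y$.
If $\alpha$ is a product of $r+k$ first Chern forms of Hermitian line bundles on $W$,
$k\ge1$, then there is a smooth real $(r+k-1,r+k-1)$-form $\gamma$ on $W$ such that
$f_*(\alpha-dd^c\gamma)$ is a smooth form on $Y$.
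\end{thm}

Any closed current on $Y$ is smooth modulo $dd^c$ of some current. The content of
Theorem~\ref{smoothing} is that the potential is the direct image of a \emph{smooth} form,
so that the class in $\B(Y)$ is preserved. The starting point, that cohomology in degrees
above $r$ vanishes near a compact analytic set of dimension $r$, comes from the work of
Barlet, \cite{Ba}, and Varouchas, \cite{Va}. Varouchas used it to obtain continuous
local potentials when $k=1$ and $\alpha$ is a power of a K\"ahler form.

Theorem~\ref{smoothing} is proved in Section~\ref{direct}, and parts (i) and (ii) of
Theorem~\ref{structure} in Section~\ref{reps}. Section~\ref{segresec} contains the proofs of
Theorems~\ref{king} and~\ref{local}, and Section~\ref{compact} deals with compact spaces.

\section{Preliminaries}\label{prel}

All spaces are reduced and second countable, and all mappings and bundles are holomorphic.
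For a mapping $f\colon W\to V$ we write $W_x=f^{-1}(x)$, and we let $\dim\emptyset=-1$.
A smooth form on a singular space is locally the restriction of a smooth form in an
ambient manifold; $\E_W^{a,b}$ is the sheaf of such forms of bidegree $(a,b)$. Outside
Section~\ref{direct}, forms and currents are real, with components of bidegrees $(i,i)$.

We begin with the material that we need from \cite[Sections~3--6]{G}.
By a \emph{Chern monomial} we mean a product, possibly empty, of first Chern forms of
Hermitian line bundles. The group $\GZ(X)$ of generalized cycles consists of the locally
finite integer combinations of currents $\tau_*\alpha$, where $\tau\colon W\to X$ is proper,
$W$ is a connected manifold, and $\alpha$ is a Chern monomial. Local finiteness refers to
the sets $\tau(W)$, cf.~\cite[Remark~3.10]{G}. Nothing changes if Chern forms of vector
bundles are admitted, \cite[Remark~3.1]{G}, or, by resolution of singularities, if $W$ is
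any irreducible space. A lower index on $\GZ$ or $\B$ is the dimension of the currents.

One writes $\mu\sim0$ if $\mu$ is a locally finite combination of currents
$\tau_*(\beta\w\alpha)$, where $\beta$ is a component of the form
$\hat c(E)-\hat c(E')\w\hat c(E'')$ for an exact sequence $0\to E'\to E\to E''\to0$ of
Hermitian bundles on $W$. Here $\hat c$ is the total Chern form. Such a $\beta$ is $dd^c$
of a smooth form. The quotient of $\GZ(X)$ by this relation is $\B(X)$.

For an irreducible subvariety $V$, let $\GZ^V$ be the group of finite combinations of
currents $\tau_*\alpha$ with $\tau(W)=V$, and let $\B^V$ be its image in $\B(X)$.
The following facts are contained in \cite[Proposition~3.9, Lemma~4.6]{G} and their proofs.
A generalized cycle is in $\GZ^V$ if and only if it is supported on $V$ and has no mass on
proper subvarieties of $V$. An element of $\GZ^V$ is $\sim0$ if and only if it is a finite
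combination of currents $\tau_*(\beta\w\alpha)$ with $\tau(W)=V$. Each class in $\B(X)$ is
uniquely a locally finite sum of classes in the various $\B^V$.

\smallskip
If $\sigma$ is a tuple of holomorphic functions, put
$M^\sigma_{e,\epsilon}=\epsilon(|\sigma|^2+\epsilon)^{-e-1}(dd^c|\sigma|^2)^e$.
When $\epsilon\to0$ these forms tend to a generalized cycle $M_e^\sigma$ that represents
the component $S_e$ of the Segre class of the ideal $(\sigma)$. (The Segre class of the zero
ideal is $1$.) If $\xi$ generates $\m_x$ near $x$ and $\mu\in\GZ_e(X)$, then
\begin{equation}\label{multdef}
\lim_{\epsilon\to0}M^\xi_{e,\epsilon}\w\mu=(\mult_x\mu)[x].
\end{equation}
The integer $\mult_x\mu$ depends only on the class of $\mu$ in a neighborhood of $x$, and it
is the Lelong number if $\mu$ is positive. See \cite[Theorem~1.2, Proposition~5.7, Section~6]{G}.

\begin{lma}\label{multlemma}
Let $f\colon W\to X$ be proper, with $W$ of pure dimension $c+e$. Let $\theta$ be a smooth
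closed $(c,c)$-form on $W$ such that $f_*\theta\in\GZ_e(X)$. Then
$$
\mult_xf_*\theta=\int_W\theta\w S_e(f^*\m_x,W).
$$
This number is $0$ if $\dim W_x<c$.
\end{lma}

\begin{proof}
We have $M^\xi_{e,\epsilon}\w f_*\theta=f_*(\theta\w M^{f^*\xi}_{e,\epsilon})$, which tends to
$f_*(\theta\w M_e^{f^*\xi})$. Now apply \eqref{multdef}. By Stokes' theorem the integral only
depends on the class of $M_e^{f^*\xi}$ on the compact space $W_x$. This generalized cycle has
dimension $c$, so it vanishes if $\dim W_x<c$, by \cite[Proposition~3.4]{G}.
\end{proof}

A \emph{resolution} of an irreducible space $V$ is a proper modification $\pi\colon Y\to V$
with $Y$ smooth. Any two are dominated by a third. Let $\tau\colon W\to V$ be proper and
surjective, with $W$ irreducible. The \emph{strict transform} $W_Y$ is the irreducible
component of $W\times_VY$ that is mapped onto $Y$. It comes with projections
\begin{equation}\label{strict}
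q\colon W_Y\to W,\qquad f\colon W_Y\to Y,\qquad \tau\circ q=\pi\circ f,
\end{equation}
where $q$ is a modification and $f$ is proper. We say that $\pi$ is \emph{adapted to} $\tau$
if all fibers of $f$ have dimension $\dim W-\dim V$. A resolution of $Z_j$ is adapted in the
sense of the introduction when it is adapted to each component of $D_j$.

By the flattening theorem, \cite{Hi}, there is a proper modification $V'\to V$ over which
the strict transform of $W$ is flat. After a further modification, each fiber of the new
strict transform is contained in a fiber of the old one. Hence every resolution that
dominates $V'$ is adapted to $\tau$, and finitely many mappings have a common adapted resolution.

Finally, $H^{i,i}_{BC}(Y,\mathbb R)$ is the space of smooth closed real $(i,i)$-forms modulo
$dd^c$ of smooth forms. On any complex manifold one gets the same space from currents, see
\cite[Ch.~VI, \S12]{Dem} and \cite{Sch}. The class of a closed current $\mu$ is denoted by $\{\mu\}$.

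\section{Direct images under equidimensional mappings}\label{direct}

The first lemma is a variant of a vanishing theorem of Reiffen, \cite{Re}. We give a proof
since our sheaves are not coherent.

\begin{lma}\label{vanishing}
Let $\M$ be a sheaf of abelian groups on a compact analytic space $A$. Assume that $A$ is
covered by open sets $O$ with finite proper mappings $g\colon O\to B$ to open sets
$B\subset\C^r$, such that $\M|_O$ is a $g^{-1}\Ok_B$-module. Then $H^s(A,\M)=0$ for $s>r$.
\end{lma}

\begin{proof}
We first claim that $H^s_c(B,\mathcal G)=0$ for every $\Ok_B$-module $\mathcal G$ and $s>r$.
For $s>2r$ this holds for dimension reasons. There is an exact sequence
$0\to\mathcal G''\to\mathcal G'\to\mathcal G\to0$ of $\Ok_B$-modules, where $\mathcal G'$ is
a direct sum of extensions by zero of sheaves $\Ok_{B'}$, with $B'\subset B$ open.
The claim holds for $\mathcal G'$ by the Dolbeault resolution, since $H_c^s$ commutes with
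direct sums. Thus $H_c^s(B,\mathcal G)$ injects into $H_c^{s+1}(B,\mathcal G'')$ for $s>r$, and
the claim follows by descending induction on $s$.

If $\jmath\colon O'\to O$ is an open inclusion, it follows that
$H_c^s(O',\M)=H^s_c(B,g_*\jmath_!(\M|_{O'}))=0$ for $s>r$. Finitely many sets $O$ cover $A$,
so the lemma follows by induction from the exact Mayer--Vietoris sequences
$$
H_c^s(O_1,\M)\oplus H_c^s(O_2,\M)\to H_c^s(O_1\cup O_2,\M)\to H_c^{s+1}(O_1\cap O_2,\M).
$$
\end{proof}

The Poincar\'e and Dolbeault lemmas can fail on a singular space, so we shall work with forms
on ambient manifolds. As $W$ need not have a global embedding, we use products of local ones,
in the spirit of \cite{Ha}, with extra factors that carry the line bundles.

\begin{lma}\label{ambient}
In the situation of Theorem~\ref{smoothing} there is a double complex
$(\F^{a,b},\partial,\dbar)$, $a,b\ge-r$, of sheaves on $Y$, whose terms are
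$C^\infty_Y$-modules, and a $C^\infty_Y$-linear morphism of double complexes
$\rho\colon\F^{a,b}\to f_*\E_W^{r+a,r+b}$, with the following properties.

\smallskip\noindent
(i) The complexes $(\F^{a,\bullet},\dbar)$ and $(\F^{\bullet,b},\partial)$, and the total
complex $(\F^\bullet,d)$, are exact in all degrees $\ge1$.

\smallskip\noindent
(ii) There is a $d$-closed global section $\tilde\alpha$ of $\F^{k,k}$ with $\rho\tilde\alpha=\alpha$.
\end{lma}

\begin{proof}
Write $\alpha=\hat c_1(L_1)\w\cdots\w\hat c_1(L_m)$, $m=r+k$. Choose a locally finite open cover
$(U_i)$ of $W$, closed embeddings $U_i\to\Omega_i$ into open subsets of Euclidean spaces, and a
frame on $U_i$ for each of the line bundles. For a nonempty finite set $I$ of indices let
$$
U_I=\bigcap_{i\in I}U_i,\qquad
M_I=Y\times\prod_{i\in I}\Omega_i\times\big((\C^*)^I/\C^*\big)^m .
$$
If $L$ is one of the bundles, with frames $e_i$, and $w\in U_I$, write $e_i(w)=t_i\zeta$ for some
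$0\ne\zeta\in L_w$. This gives a point $[t_i]_{i\in I}$ in $(\C^*)^I/\C^*$. Together with $f$ and
the embeddings, these points define holomorphic mappings $\iota_I\colon U_I\to M_I$. They are
compatible with the projections $M_J\to M_I$ for $I\subset J$.

Let $I(w)=\{i;\ w\in U_i\}$, so that $I(w')\supset I(w)$ for $w'$ near $w$. We define a sheaf
$\tilde\E^{a,b}$ on $W$ as follows. A section is a family $(u_w)$, where $u_w$ is the germ of a
smooth $(a,b)$-form on $M_{I(w)}$ at $\iota_{I(w)}(w)$. We require each $u_w$ to have a
representative whose pullback to $M_{I(w')}$ represents $u_{w'}$ for all $w'$ near $w$.
Every germ extends to a section near $w$ by this rule. Thus the stalk of $\tilde\E^{a,b}$ at $w$
is the space of all germs of smooth $(a,b)$-forms on the manifold $M_{I(w)}$ at $\iota_{I(w)}(w)$.
Products, conjugation, $\partial$ and $\dbar$ are defined germwise. Pullback under the $\iota_I$
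gives a morphism $\tilde\E^{a,b}\to\E_W^{a,b}$.

A smooth function $\ge0$ with compact support in $\Omega_i$ defines a section of $\tilde\E^{0,0}$
with compact support in $U_i$, which we extend by zero. A locally finite sum of such sections is
invertible if its value at each point of $W$ is positive. Hence $\tilde\E^{0,0}$ has real partitions
of unity subordinate to any open cover. By the Poincar\'e and Dolbeault lemmas on the $M_I$, the
complex $(\tilde\E^\bullet,d)$ is a fine resolution of $\C$, and $(\tilde\E^{a,\bullet},\dbar)$ is a
fine resolution of the sheaf $\tilde\Omega^a$ of holomorphic germs.

Let $\F^{a,b}=f_*\tilde\E^{r+a,r+b}$, and let $\rho$ be induced by pullback. The module structure
comes from the factor $Y$ in $M_I$. Since $f$ is proper, the cohomology sheaves of
$\F^{a,\bullet}$ and $\F^\bullet$ in degree $s$ have the stalks
$$
H^{r+s}\big(W_y,\tilde\Omega^{r+a}|_{W_y}\big)\quad\text{and}\quad H^{2r+s}(W_y,\C),
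$$
where the restriction is the topological one. Let $s\ge1$. The second group vanishes since
$\dim W_y=r$. Near a point of $W_y\cap U_i$, a generic $r$-tuple $g$ of linear forms on $\Omega_i$
defines a finite proper mapping from a neighborhood in $W_y$ to an open set $B\subset\C^r$.
Composition with $g$ makes $\tilde\Omega^{r+a}$ a $g^{-1}\Ok_B$-module there. So the first group
vanishes by Lemma~\ref{vanishing}. The statement for $\partial$ follows by conjugation, and (i) is proved.

For (ii), let $L$ be one of the bundles, let $\varphi_i$ be a real smooth extension of
$-\log|e_i|^2$ to $\Omega_i$, and let $(\chi_i)$ be a partition of unity in $\tilde\E^{0,0}$
subordinate to $(U_i)$. Put
$$
\tilde\varphi_j=\sum_i\chi_i\big(\varphi_i+\log|t_i/t_j|^2\big)\in\tilde\E^{0,0}(U_j).
$$
Since $e_i=(t_i/t_j)e_j$ on $W$, the pullback of $\tilde\varphi_j$ to $U_j$ is $-\log|e_j|^2$.
Moreover, $\tilde\varphi_j-\tilde\varphi_l=\log|t_l/t_j|^2$ is pluriharmonic. Thus the
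$dd^c\tilde\varphi_j$ glue to a closed section of $\tilde\E^{1,1}$ that lifts $\hat c_1(L)$.
We let $\tilde\alpha$ be the product of these lifts.
\end{proof}

We now use the description of Bott--Chern cohomology by a mapping cone, cf.~\cite{Sch}.
The idea is that the cone has a quasi-isomorphic subcomplex on which all direct images are
holomorphic or antiholomorphic.

\begin{proof}[Proof of Theorem~\ref{smoothing}]
For a section $u$ of $\F^{a,b}$, let $Tu$ be the direct image of the form $\rho u$. It is a
current of bidegree $(a,b)$ on an open subset of $Y$, so $Tu=0$ if $a<0$ or $b<0$.
The operator $T$ commutes with $\partial$, $\dbar$, and multiplication by smooth functions.
Hence the sections $u$ with $Tu$ smooth form a double subcomplex $\N\subset\F$ of fine sheaves.

Let $\Q=\bigoplus_{a<k}\F^{a,b}$ and $\bar\Q=\bigoplus_{b<k}\F^{a,b}$, regarded as quotients of
the total complex $\F$. Define a complex $\R$ by
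$$
\R^s=\F^s\oplus\Q^{s-1}\oplus\bar\Q^{s-1},\qquad \delta(u,v,w)=(du,\,u-dv,\,u-dw).
$$
Let $\R_1\subset\R$ be the subcomplex of triples all of whose components lie in $\N$.
We claim that $\R_1$ contains a subcomplex $\R_0$ such that $\R_0\to\R$ is a quasi-isomorphism.

For a complex $\mathcal C$, let $\mathcal C_{\le0}$ be the subcomplex that is $\mathcal C^s$ for
$s<0$, the kernel of $d$ for $s=0$, and zero for $s>0$. By Lemma~\ref{ambient}~(i),
$\F_{\le0}\to\F$ is a quasi-isomorphism. Let $\K'\subset\Q$ consist of all $\F^{a,b}$ with $b<0$,
and of the $\dbar$-closed sections of $\F^{a,0}$, where $a<k$. By the same lemma, $\K'\to\Q$ is a
quasi-isomorphism for $\dbar$ for each of the finitely many $a$, and hence for $d$. Put
$$
\K=\K'+\Q_{\le0}.
$$
In degrees $\le0$ the complex $\K$ has the same cocycles and coboundaries as $\Q$, and in degrees
$\ge1$ it has the same as $\K'$. Thus $\K\to\Q$ is a quasi-isomorphism. Define
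$\bar\K\subset\bar\Q$ symmetrically. Since $\F_{\le0}$ is mapped into both $\K$ and $\bar\K$,
$$
\R_0^s=\F_{\le0}^s\oplus\K^{s-1}\oplus\bar\K^{s-1}
$$
is a subcomplex, and $\R_0\to\R$ is a quasi-isomorphism by the five lemma.

Let us check that $\R_0\subset\R_1$. In total degree $\le0$, only the component of bidegree $(0,0)$
can have a nonzero image under $T$. If $u$ is a section of $\F^0_{\le0}$, then $Tu^{0,0}$ is closed,
and so locally constant. If $u$ is a section of $\Q^0_{\le0}$, then
$\dbar u^{0,0}+\partial u^{-1,1}=0$, since $k\ge1$. Hence $\dbar Tu^{0,0}=0$, and $Tu^{0,0}$ is
holomorphic. If $u$ is a section of $\K'$, then the only components that may survive are the
$Tu^{a,0}$. They are $\dbar$-closed currents of bidegree $(a,0)$, that is, holomorphic forms.
The case of $\bar\K$ is symmetric, and the claim is proved.

It follows that $\R_1\to\R$ is surjective on hypercohomology. Both complexes are bounded below and
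consist of fine sheaves, so their hypercohomology is computed by global sections. Now
$(\tilde\alpha,0,0)$ is a cocycle in $\R^{2k}(Y)$, because $\tilde\alpha$ is closed and has image
zero in $\Q$ and $\bar\Q$. Thus there is $(u,v,w)\in\R^{2k-1}(Y)$ such that
$(\tilde\alpha,0,0)-\delta(u,v,w)$ is a section of $\R_1$. Modulo $\N$ we therefore have
\begin{align*}
\tilde\alpha&\equiv\partial u^{k-1,k}+\dbar u^{k,k-1},\\
u^{k-1,k}&\equiv\partial v^{k-2,k}+\dbar v^{k-1,k-1},\\
u^{k,k-1}&\equiv\partial w^{k-1,k-1}+\dbar w^{k,k-2}.
\end{align*}
Consequently $\tilde\alpha\equiv\partial\dbar(v^{k-1,k-1}-w^{k-1,k-1})$. Applying $\rho$ we get a
smooth form $\gamma$ on $W$ such that $f_*(\alpha-dd^c\gamma)$ is smooth. Since $\alpha$ and $dd^c$
are real, we can replace $\gamma$ by its real part.
\end{proof}

\begin{remark}
If $W$ is smooth, then one can take $\F^{a,b}=f_*\E_W^{r+a,r+b}$, and the proof applies to any
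smooth closed real $(r+k,r+k)$-form $\alpha$.
\end{remark}

\section{Smooth representatives of $\B$-classes}\label{reps}

For an irreducible space $V$, let $\PS(V)$ be the group of finite sums of currents $\tau_*\gamma$,
where $\tau\colon W\to V$ is proper and surjective, $W$ is irreducible, and $\gamma$ is a smooth
form. We first express the relation $\sim$ in these terms. A similar decomposition of
$dd^c$-exact forms was used by Pingali and Takhtajan, \cite{PT}.

\begin{lma}\label{exact}
We have $dd^c\PS(V)\subset\GZ^V$ and $\B^V=\GZ^V/dd^c\PS(V)$.
\end{lma}

\begin{proof}
By Section~\ref{prel}, an element of $\GZ^V$ that is $\sim0$ lies in $dd^c\PS(V)$.
Conversely, consider $dd^c\tau_*\gamma$, where $\gamma$ has bidegree $(i,i)$. We may assume that
$W$ is smooth. Let $(x_1,\ldots,x_N)$ be a smooth embedding of $W$ in $\mathbb R^N$. The forms
$$
dx_a\w d^cx_b+dx_b\w d^cx_a=dd^c(x_ax_b)-x_add^cx_b-x_bdd^cx_a
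$$
span the real $(1,1)$-forms at each point. Hence the finitely many products
$dd^cu_1\w\cdots\w dd^cu_i$, with each $u_s$ among the $x_a$ and $x_ax_b$, span the real
$(i,i)$-forms at each point. A surjection of smooth vector bundles splits, so $\gamma$ is a
combination of these products with smooth real coefficients. Thus $dd^c\gamma$ is a finite sum of forms
$$
dd^cu_0\w dd^cu_1\w\cdots\w dd^cu_i.
$$
Each factor is the Chern form of a metric on the trivial line bundle. The first factor is also of
the type $\beta$ in the definition of $\sim$: take $E'=0$, and let $E$ and $E''$ be the trivial line
bundle with two different metrics. So $dd^c\tau_*\gamma$ is in $\GZ^V$ and is $\sim0$.
\end{proof}

\begin{lma}\label{invariance}
If $\pi\colon Y\to V$ is a resolution, then $\pi_*\colon\PS(Y)\to\PS(V)$ is bijective. It induces
isomorphisms $\GZ^Y\simeq\GZ^V$ and $\B^Y\simeq\B^V$.
\end{lma}

\begin{proof}
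A current in $\PS(Y)$ has order zero. It has no mass on proper subvarieties of $Y$, since their
preimages in $W$ are null sets. As $\pi$ is biholomorphic outside such a subvariety, $\pi_*$ is
injective. With the notation \eqref{strict} we have
\begin{equation}\label{lift}
\tau_*\gamma=\tau_*q_*q^*\gamma=\pi_*(f_*q^*\gamma).
\end{equation}
Hence $\pi_*$ is surjective. If $\gamma$ is a Chern monomial, then so is $q^*\gamma$, so $\GZ^Y$ is
mapped onto $\GZ^V$. The last isomorphism follows from Lemma~\ref{exact}, since $\pi_*$ commutes
with $dd^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure} (i) and (ii)]
The class $\mu$ is represented by a finite sum of terms $\pm\tau_*\alpha$ with $\tau(W)=V$.
Let $\pi\colon Y\to V$ be any resolution that is adapted to all these $\tau$. For each term,
Theorem~\ref{smoothing} shows that $f_*q^*\alpha$ is smooth modulo $dd^c\PS(Y)$. (If
$f_*q^*\alpha$ has bidegree $(0,0)$, then it is constant, since it is closed.) By \eqref{lift} and
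Lemma~\ref{exact} we get a smooth closed form $\theta\in\GZ^Y$ such that $\pi_*\theta$ represents
$\mu$, and
\begin{equation}\label{thetaclass}
\{\theta\}=\sum\pm\{f_*q^*\alpha\}.
\end{equation}
This proves (i).

For (ii), let $\pi_*\theta$ and $\pi'_*\theta'$ be two elements of $\GZ^V$ of this kind. Pulling
back a smooth form to a higher resolution does not change its direct image in $V$, so we may assume
that $\pi=\pi'$. If $\pi_*\theta\sim\pi_*\theta'$, then $\theta-\theta'\in dd^c\PS(Y)$ by
Lemmas~\ref{exact} and~\ref{invariance}, and so $\{\theta\}=\{\theta'\}$. Hence $h_V$ is well-defined,
and it is clearly additive. If $h_V\mu=0$, then on some resolution $\theta$ is $dd^c$ of a smooth
form, and $\mu=0$ by Lemma~\ref{exact}.
\end{proof}

\section{The King formula and its multiplicities}\label{segresec}

The next lemma is a version for currents of a familiar property of polar varieties and polar
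multiplicities, cf.~\cite{GG,KT}.

\begin{lma}\label{polar}
Let $f\colon W\to V$ be a proper surjective mapping of irreducible spaces of dimensions $d+r$ and
$d$, and let $L\to W$ be a line bundle. Assume that $V$ is covered by open sets $U$ with closed
embeddings $f^{-1}U\to U\times\Pk^N$ over $U$ under which $L$ is the restriction of $\Ok(1)$.
For $0\le i\le d$ let $m_i(x)=\mult_xf_*c_1(L)^{r+i}$. Then $m_i\ge0$, its upper level sets are
analytic, and $m_i(x)>0$ if and only if $\dim W_x\ge r+i$.
\end{lma}

\begin{proof}
The statements are local, so we replace $W$ by $f^{-1}U\subset U\times\Pk^N$. This space has pure
dimension $d+r$, and the set $W^\circ$ of points at which the fiber of $f$ has dimension $r$ is dense.
We represent $c_1(L)$ by the Fubini--Study form $\omega$. Put $c=r+i$ and $e=d-i$. The current
$f_*\omega^c$ is closed and positive, so $m_i(x)$ is its Lelong number. The first two statements
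follow, the second one by Siu's theorem, \cite[Ch.~III, \S8]{Dem}. If $\dim W_x<c$, then
$m_i(x)=0$ by Lemma~\ref{multlemma}.

Assume that $\dim W_x\ge c$. Let $G$ be the Grassmannian of linear subspaces $P\subset\Pk^N$ of
codimension $c$, with its invariant probability measure $dP$, and let
$$
I=\{(w,P)\in W\times G;\ w\in U\times P\}.
$$
This is a fiber bundle over $W$, of pure dimension $e+\dim G$. Its fiber over $P\in G$ is
$I_P=W\cap(U\times P)$. Let $I'\subset I$ be the analytic set of points that are not isolated in
their fibers under $I\to U\times G$. If $w\in W^\circ$, then $w$ is isolated in the intersection of
$W_{f(w)}$ with a generic $P$ through $w$, because $c\ge r$. Thus $I'$ is nowhere dense in $I$.

It follows that, for almost all $P$, the set $I_P$ has pure dimension $e$ and meets $I'$ in smaller
dimension. Then $f$ is generically finite on each component of $I_P$, so $f_*[I_P]$ is an effective
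$e$-cycle with support $f(I_P)$. This support contains $x$, since $P$ meets every projective variety
of dimension at least $c$. So $f_*[I_P]$ has Lelong number at least $1$ at $x$, and hence normalized
mass at least $1$ in each small ball centered at $x$, in a fixed local embedding. By Crofton's formula,
$$
f_*\omega^c=\int_Gf_*[I_P]\,dP,
$$
the same mass bound holds for $f_*\omega^c$. Thus $m_i(x)\ge1$.
\end{proof}

Write $[D]=\sum_\ell a_\ell[C_\ell]$, where the $C_\ell$ are irreducible and $a_\ell>0$, and let
$L=\Ok(-D)$. By \eqref{segre}, the component of $S(\J,X)$ in $\B^{Z_j}$ is
\begin{equation}\label{Sj}
S^j=\sum_{C_\ell\subset D_j}a_\ell\sum_{i\ge0}(p|_{C_\ell})_*c_1(L)^{\kappa_j-1+i},
\end{equation}
and there are no other components. Lower powers of $c_1(L)$ give zero for degree reasons. The sum is
finite, since all the $C_\ell\subset D_j$ meet the compact fiber over any given point of $Z_j$.
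Over an open set $U$ where $\J$ has $N+1$ generators, $X'$ is embedded in $U\times\Pk^N$ with
$L=\Ok(1)$. Hence Lemma~\ref{polar} applies, with $r=\kappa_j-1$, to $C_\ell\to Z_j$. It also applies
to the strict transform $f_\ell\colon W_\ell\to Y_j$ over any resolution of $Z_j$, since $W_\ell$ is
a subvariety of $C_\ell\times_{Z_j}Y_j$. We write $L$ also for the pullback to $W_\ell$.

\begin{proof}[Proof of Theorem~\ref{king}]
Assume (a). The proof of Theorem~\ref{structure}~(i), applied to \eqref{Sj}, gives a smooth closed
form $\theta_j$ on $Y_j$ such that $(\pi_j)_*\theta_j$ represents $S^j$. Thus (b) holds. By
\eqref{thetaclass},
\begin{equation}\label{class}
\{\theta_{j,i}\}=\sum_{C_\ell\subset D_j}a_\ell\,\big\{(f_\ell)_*c_1(L)^{\kappa_j-1+i}\big\}.
\end{equation}
The constant $\theta_{j,0}$ is the coefficient $\beta_j>0$ of $[Z_j]$ in the fixed part of $S(\J,X)$.
In particular $S^j\ne0$, so the $S^j$ are the irreducible components of $S(\J,X)$.

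Now let the $\theta_j$ be any forms as in (b). The generalized cycle $(\pi_j)_*\theta_j$ has no mass on
proper subvarieties of $Z_j$. So it lies in $\GZ^{Z_j}$, and by the uniqueness of the decomposition it
represents $S^j$. By Lemma~\ref{invariance} and \eqref{lift}, $\theta_j\in\GZ^{Y_j}$ and
\begin{equation}\label{upstairs}
\theta_{j,i}=\sum_{C_\ell\subset D_j}a_\ell\,(f_\ell)_*c_1(L)^{\kappa_j-1+i}\quad\text{in }\B^{Y_j}.
\end{equation}
This implies \eqref{class}, so the Bott--Chern class is unique. By Lemma~\ref{exact} we may add $dd^c$
of any smooth form to $\theta_j$.

It remains to deduce (a) from \eqref{upstairs}. We may assume that $\dim Y_j\ge1$. By
Lemma~\ref{multlemma}, applied to the identity mapping, the smooth form $\theta_{j,1}$ has multiplicity
zero at each point of $Y_j$. By Lemma~\ref{polar}, all terms on the right hand side of \eqref{upstairs}
have nonnegative multiplicities. For $i=1$ these must therefore all vanish. The same lemma then shows
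that no fiber of any $f_\ell$ has dimension larger than $\kappa_j-1$. Thus $\pi_j$ is adapted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Formula \eqref{numbers} is Lemma~\ref{multlemma} for $\pi_j$. Since multiplicities only depend on the
class, \eqref{Sj} gives
$$
e_{j,k}(x)=\sum_{C_\ell\subset D_j}a_\ell\,\mult_x(p|_{C_\ell})_*c_1(L)^{k-1}.
$$
The remaining statements follow from Lemma~\ref{polar} with $r+i=k-1$.
\end{proof}

\begin{remark}
The codimension bound for $N_k$ in \cite{G} can be read off from \eqref{criterion}. If $k>\kappa_j$, then
the points at which the fiber of $D_j\to Z_j$ has dimension at least $k-1$ form an analytic set of dimension
at most $n-2$. Its image has dimension at most $(n-2)-(k-1)=n-k-1$.
\end{remark}

\begin{ex}
A blow-up can be necessary even if $Z_j$ is smooth. Let $X=\C^3$ and $\J=(xz,yz)$. Then $X'$ is the blow-up
along the line $Z_2=\{x=y=0\}$, and the other distinguished variety is the plane $Z_1=\{z=0\}$. The mapping
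$\pi\colon D_1\to Z_1$ is the blow-up of the origin. It is adapted, whereas the identity mapping of $Z_1$ is
not. If $\omega$ is the pullback to $D_1$ of the Fubini--Study form under $[x:y]$, then \eqref{new} reads
$$
S(\J,X)=\pi_*(1+\omega)+[Z_2].
$$
At the origin $e_{1,1}=e_{1,2}=e_{2,2}=1$, and the Segre numbers are $(e_1,e_2,e_3)=(1,2,0)$.
\end{ex}

\begin{ex}
Formula \eqref{new} does not hold for the Monge--Amp\`ere currents $M_k^\sigma$ themselves. Let
$X=\{y^2=xz^2\}\subset\C^3$ and $\sigma=(y,z)$, so that $Z$ is the $x$-axis. The blow-up is
$(t,z)\mapsto(t^2,tz,z)$, and $D=\{z=0\}$. Hence $M_2^\sigma$ is the direct image of $dd^c\log(1+|t|^2)$
under $x=t^2$, which is $2dd^c\log(1+|x|)$. This form is unbounded at the origin, and the smooth curve $Z$
has no nontrivial resolution.
\end{ex}

\section{Compact and projective spaces}\label{compact}

To find the image of $h_V$ we must spread out a class that lives on a subvariety.

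\begin{lma}\label{spread}
If $Y$ is a compact connected manifold, then each class in $\Lambda(Y)$ contains a smooth form that belongs
to $\GZ^Y$.
\end{lma}

\begin{proof}
We may assume that $d=\dim Y\ge1$ and that the class is $\{\tau_*\alpha\}$, where $W$ is a compact connected
manifold and $\tau\colon W\to Y$ is not necessarily surjective. Let $\Gamma\subset W\times Y$ be the graph of
$\tau$, let $p_1$ and $p_2$ be the projections, and let $\psi$ be a smooth form in the class of $[\Gamma]$.
Since $p_2$ is a proper submersion,
$$
\theta=(p_2)_*(\psi\w p_1^*\alpha)
$$
is smooth, and $\{\theta\}=\{(p_2)_*([\Gamma]\w p_1^*\alpha)\}=\{\tau_*\alpha\}$.

Let $b\colon M\to W\times Y$ be the blow-up along $\Gamma$, with exceptional divisor $\jmath\colon E\to M$, and
put $g=p_2\circ b$. The normal bundle of $\Gamma$ is the restriction of $p_2^*TY$. The key formula for blow-ups
in Bott--Chern cohomology, \cite[Proposition~13]{Wu}, \cite[Proposition~A.4]{WYY}, which is trivial if $d=1$, says that
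$$
b^*\{[\Gamma]\}=\jmath_*c_{d-1}\big(\jmath^*g^*TY/\jmath^*\Ok(E)\big).
$$
Choose Hermitian metrics. By the Whitney and Poincar\'e--Lelong formulas we get
$$
b^*\psi=\eta+dd^c\gamma,\qquad
\eta=\hat c_1(\Ok(E))\w\Big(\frac{\hat c(g^*TY)}{1+\hat c_1(\Ok(E))}\Big)_{d-1},
$$
where $\gamma$ is smooth and the index denotes the component of bidegree $(d-1,d-1)$. Hence
\begin{equation}\label{spreadeq}
\theta=g_*(\eta\w b^*p_1^*\alpha)+dd^cg_*(\gamma\w b^*p_1^*\alpha).
\end{equation}
Here $g$ is surjective and $\eta$ is an integer polynomial in Chern forms. So $\theta\in\GZ^Y$ by
Lemma~\ref{exact}.
\end{proof}

For algebraic classes on a projective manifold one could instead combine Theorem~\ref{smoothing} with the
deeper theorem of Koll\'ar and Voisin, \cite{KV}, that the Chow groups are generated by flat direct images of
products of divisors.

\begin{proof}[Proof of Theorem~\ref{structure} (iii)]
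The form $\theta$ in the proof of (i) is a generalized cycle on $Y$, so $\{\theta\}\in\Lambda(Y)$.
Conversely, by Lemma~\ref{spread} any class in $\Lambda(Y)$ contains a smooth $\theta\in\GZ^Y$, and it is then
the image under $h_V$ of the class of $\pi_*\theta$. By Lemma~\ref{invariance}, the pullback of this $\theta$ to
a higher resolution $Y'$ lies in $\GZ^{Y'}$. So the $\Lambda(Y)$ do form a direct system.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{projective}]
Since $X$ is compact, $\B(X)=\bigoplus_V\B^V$, and $\B^\alg(X)\cap\B^V$ is generated by the classes of
$\tau_*\alpha$ with $W$ projective and $\tau(W)=V$. Projective resolutions $Y\to V$ are cofinal, by Hironaka's
Chow lemma, \cite{Hi}, and on them $H(Y)$ is a subspace of real cohomology. If $W$ is projective, then so is
$W_Y$, and the class \eqref{thetaclass} is the class of a cycle. Conversely, apply the proof of
Lemma~\ref{spread} with $\alpha=1$ and $W$ a projective resolution of an irreducible subvariety of $Y$. Then $M$
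is projective, and \eqref{spreadeq} shows that the class of the subvariety comes from $\B^\alg(X)\cap\B^V$.
Since $h_V$ is injective, we get the stated isomorphism.

For the inclusion it now suffices to prove the following: if $\tau\colon W\to Y$ is a mapping from any compact
manifold and $\tau_*\alpha$ has bidegree $(i,i)$, $1\le i\le n$, then $(i-1)!\{\tau_*\alpha\}$ is the class of a
cycle. (For $i=0$ the current $\tau_*\alpha$ is an integer.) Write $\alpha=\bigwedge_s\hat c_1(L_s)$, and consider
the virtual bundle $\xi=\prod_s(1-L_s^{-1})$. Then $\ch\xi$ is $\{\alpha\}$ plus terms of higher degree.
The Riemann--Roch theorem for compact complex manifolds, \cite[Theorem~1.1]{BSW}, states that
$$
\Td(TY)\ch(\tau_!\xi)=\tau_*\big(\Td(TW)\ch\xi\big)
$$
in $H(Y)$, where $\tau_!\xi$ is the direct image in the Grothendieck group of coherent sheaves.
Hence $\ch_s(\tau_!\xi)=0$ for $s<i$, and $\ch_i(\tau_!\xi)=\{\tau_*\alpha\}$. By Newton's identities,
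$$
c_i(\tau_!\xi)=(-1)^{i-1}(i-1)!\,\{\tau_*\alpha\}.
$$
Since $Y$ is projective, $\tau_!\xi$ is a virtual algebraic vector bundle, and its Chern classes are classes of cycles.
\end{proof}

\begin{ex}
For projective surfaces $\B(X)=\B^\alg(X)$. For instance, $\B_2(\Pk^2)=\Z$, and $\B_0(\Pk^2)$ is free with one
generator for each irreducible subvariety of $\Pk^2$. The group $\B_1(\Pk^2)$ is the direct sum of the group of
divisors and $\varinjlim\mathrm{NS}(Y)$, where $Y$ runs over the iterated blow-ups of $\Pk^2$. Thus a moving
curve in $\Pk^2$ is classified by its degree and its multiplicities at all points, including the infinitely near ones.
\end{ex}

\begin{remark}\label{open}
Two questions remain. We have no description of the image of $h_V$ for noncompact $V$. Also, for projective $Y$ and
$3\le i<\dim Y$, we do not know if every class of bidegree $(i,i)$ in $\Lambda(Y)$ is the class of an integral cycle.
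This would give $\B(X)=\B^\alg(X)$ in Corollary~\ref{projective}. It would follow from \cite[Proposition~1.6]{G}.
However, the argument there intersects with Chern classes in the Chow group of $W$, and we only see how to do this
when $W$ is algebraic. We have therefore not used that proposition.
\end{remark}

\end{document}
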